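\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand\bC{\mathbb C}
\newcommand\bG{\mathbb G}
\newcommand\bR{\mathbb R}
\newcommand\bY{\mathbb Y}
\newcommand\id{\mathrm{id}}
\newcommand\coh{\mathrm{Coh}}
\DeclareMathOperator{\spec}{sp}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\title{Distance sets and generic quantum rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give a short proof of Chirvasitu's theorem that a generic compact metric
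  measure space has trivial quantum automorphism group. Taking spectra in the
  identity that defines an isometric action shows that a space has no quantum
  symmetries if the distance sets of its points are pairwise incomparable.
  That condition holds on a dense $G_\delta$.

  The argument does not need the action to preserve the measure. It therefore
  also shows that a generic compact metric space has no quantum isometries.
\end{abstract}

\section*{Introduction}

The {\it distance set} of a point $x$ in a compact metric space $(X,d)$ is
\[
  S_x:=\{d(x,w)\ |\ w\in X\}\subset \bR .
\]
We will be concerned with spaces whose points these sets tell apart, in the
following strong sense.

\begin{definition}\label{def.irr}
  $(X,d)$ is {\it irregular} if $S_z\subseteq S_y$ holds only when $z=y$.
\end{definition}

An isometry can move $y$ to $z$ only if $S_y=S_z$, so irregular spaces have
trivial isometry group. The point of this note is that nearly the same remark
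applies to compact {\it quantum} groups, once the range of a function is
replaced by the spectrum of an operator.

Lupini, Man\v{c}inska and Roberson \cite{lmr} showed that almost all finite
graphs have trivial quantum automorphism group. Chirvasitu
\cite[Theorems 0.3 and 3.5]{chi-gen} found a counterpart for the space $\bY$ of
isomorphism classes of compact metric measure spaces, with its measured Hausdorff
topology: those with trivial quantum automorphism group form a {\it residual}
set, i.e.\ one containing a dense $G_\delta$. (Our numbering and comments refer
to the arXiv version of \cite{chi-gen}.) We prove that theorem in the following
stronger form.

\begin{theorem}\label{th.main}
  The irregular spaces form a dense $G_\delta$ subset of $\bY$. A compact
  quantum group acting faithfully and isometrically on one of them is trivial,
  whether or not it preserves the measure.

  In particular, the spaces with trivial compact quantum automorphism group are
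  residual in $\bY$.
\end{theorem}

The proof in \cite{chi-gen} follows \cite{lmr}. It attaches a coherent algebra to
the space and an orbital algebra to the action, relates both to the intertwiners
of a unitary representation on $L^2(X,\mu)$, and then tracks convolution powers
of the metric as the space varies. None of these objects is needed here. The
quantum input is the single line \eqref{eq:key}, and the rest is elementary
metric geometry.

For the metric part, the closest earlier work is Rouyer's theorem that in a
generic compact metric space distinct pairs of points are at distinct distances
\cite[Theorem 2]{rou}. We do not invoke that result, but our category argument is
modeled on its proof. The same generic property appears in \cite{chi-loose},
where it leads to the {\it existence} of quantum isometry groups for generic
zero-dimensional spaces. The sets $O_y$ used in the quantum part are a form of
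the orbits introduced by Huang \cite{hua}. Their role imitates the familiar fact
that vertices in the same quantum orbit of a finite graph have the same degree.

Section~\ref{se.prel} fixes the definitions. Section~\ref{se.sp} shows that
irregular spaces are quantum rigid and Section~\ref{se.gen} that they are
generic, which proves Theorem~\ref{th.main}. Two supplements, not used in that
proof, follow in \S\ref{subse.more}: irregular spaces have full coherent algebra,
and $\bY$ is a Baire space.

\section{Preliminaries}\label{se.prel}

\subsection{Compact quantum groups and their actions}

The conventions and standard facts below are those of \cite[\S 2]{gos}; see also
\cite{wor}. A compact quantum group $\bG$ has an underlying unital $C^*$-algebra
$C(\bG)$ with comultiplication $\Delta$, and is {\it trivial} if $C(\bG)=\bC$.
Let $\pi:C(\bG)\to Q$ be the surjection onto the reduced algebra, i.e.\ the image
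of the GNS representation of the Haar state. That state is faithful on the dense
Hopf $*$-subalgebra of $C(\bG)$, so $\pi$ is injective there. Hence $\bG$ is
trivial as soon as $Q=\bC$.

An {\it action} of $\bG$ on a compact space $X$ is a unital $*$-homomorphism
$\beta:C(X)\to C(X)\otimes C(\bG)$ such that
$(\beta\otimes\id)\beta=(\id\otimes\Delta)\beta$ and
$\beta(C(X))(1\otimes C(\bG))$ has dense span. It is {\it faithful} if the
elements $(\omega\otimes\id)\beta(g)$, for $g\in C(X)$ and $\omega\in C(X)^*$,
generate $C(\bG)$. Evaluation at a point $x\in X$ gives a unital $*$-homomorphism
\[
  \beta_x:=(\mathrm{ev}_x\otimes\pi)\circ\beta:C(X)\to Q .
\]

When the action is faithful the antipode extends to a bounded, unital,
multiplication-reversing linear map $\kappa:Q\to Q$ (see \cite{hua} and
\cite[\S 2]{gos}). This is what gives meaning to the following definition of
Goswami \cite[Definition 3.1 and Lemma 3.2]{gos}, which is the one adopted in
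\cite{chi-gen}.

\begin{definition}
  Write $d_x:=d(x,-)\in C(X)$. A faithful action on a compact metric space
  $(X,d)$ is {\it isometric} if
  \begin{equation}\label{eq:iso}
    \beta_y(d_x)=\kappa(\beta_x(d_y))\quad\text{for all }x,y\in X.
  \end{equation}
\end{definition}

For an ordinary group this reads $d(x,y\gamma)=d(y,x\gamma^{-1})$. To say that
$(X,d,\mu)$ has {\it trivial quantum automorphism group} is to say that only the
trivial $\bG$ has a faithful isometric action preserving $\mu$, in the sense that
$(\mu\otimes\id)\beta(g)=\mu(g)1$ for all $g\in C(X)$.

\subsection{Metric measure spaces}

The points of $\bY$ are the isomorphism classes of compact metric spaces carrying
a Borel probability measure of full support. We write $d$ for any metric that is
clear from the context.

A map $f:X\to Y$ is a {\it $t$-isometry} if every point of $Y$ is within $t$ of
some point of $f(X)$ and
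\[
  |d(f(x),f(x'))-d(x,x')|\le t\quad\text{for all }x,x'\in X.
\]
Fix any $p\ge 1$. The Wasserstein distance $W_p(\mu,\nu)$ is the infimum of the
$L^p$ norm of $d$ over all couplings of $\mu$ and $\nu$. It makes the probability
measures on a compact metric space into a compact metric space
\cite[Chapter 6]{vil}. As in \cite[Definition 1.6]{chi-gen}, set
\[
  D(X,Y):=\inf\{t>0\ |\ \text{some Borel $t$-isometry }f:X\to Y
  \text{ has }W_p(f_*\mu_X,\mu_Y)\le t\}.
\]
A subset of $\bY$ is open in the {\it measured Hausdorff topology} if along with
each of its points $X$ it contains some ball
\[
  B(X,\varepsilon):=\{Y\in\bY\ |\ D(X,Y)<\varepsilon\}.
\]
Composing maps gives $D(X,Z)\le D(X,Y)+2D(Y,Z)$, so the balls are themselves
open.

\section{Spectra}\label{se.sp}

\begin{proposition}\label{pr.rigid}
  A compact quantum group acting faithfully and isometrically on an irregular
  compact metric space is trivial.
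\end{proposition}
\begin{proof}
  Fix $y\in X$. The kernel of $\beta_y$ consists of the functions vanishing on
  some non-empty closed set $O_y\subseteq X$. Thus $\beta_y$ is restriction to
  $O_y$ followed by a unital $C^*$-embedding $C(O_y)\to Q$, and the spectrum of
  $\beta_y(g)$ is $g(O_y)$.

  For $z\in O_y$ and any $x\in X$, \eqref{eq:iso} now gives
  \begin{equation}\label{eq:key}
    d(x,z)\in\spec\beta_y(d_x)=\spec\kappa(\beta_x(d_y))\subseteq\spec d_y=S_y .
  \end{equation}
  The inclusion holds because $\kappa\circ\beta_x$ is linear, unital and
  multiplication-reversing, and so sends invertible elements to invertible
  elements.

  Letting $x$ vary we get $S_z\subseteq S_y$, whence $z=y$. So $O_y=\{y\}$, that
  is, $\beta_y(g)=g(y)1$. As $y$ was arbitrary,
  $(\id\otimes\pi)\beta(g)=g\otimes 1$ for every $g\in C(X)$. Faithfulness then
  forces $Q=\bC$.
\end{proof}

\section{Generic metric measure spaces}\label{se.gen}

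\begin{lemma}\label{le.dense}
  The finite irregular spaces are dense in $\bY$.
\end{lemma}
\begin{proof}
  Let $(X,d,\mu)\in\bY$ and $t>0$. Cover $X$ by closed $t$-balls centered at
  $x_1,\dots,x_N$, with $N\ge 3$ and repetitions allowed. On $Y=\{1,\dots,N\}$
  choose distances
  \[
    d_Y(i,j)=d_Y(j,i)\in d(x_i,x_j)+[t,2t]\qquad (i\ne j)
  \]
  so that different unordered pairs receive different values. The triangle
  inequality is inherited from $X$, since one side gains at most $2t$ while the
  other two together gain at least $2t$. The space $Y$ is irregular: if $i\ne j$
  and $k$ is a third point, then $d_Y(i,k)\in S_i\setminus S_j$.

  Let $f(x)$ be the least $i$ with $d(x,x_i)\le t$. This Borel map changes
  distances by at most $4t$, and $d_Y(i,f(x_i))\le 3t$ for every $i$, so it is a
  $4t$-isometry. Give $Y$ the fully supported measure
  $\mu_Y=(1-s)f_*\mu+s\lambda$, where $\lambda$ is uniform and $0<s<1$. Then
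  $W_p(f_*\mu,\mu_Y)\le s^{1/p}\diam Y$, so $D(X,Y)\le 4t$ for small $s$.
\end{proof}

\begin{lemma}\label{le.closed}
  For $n\ge 1$, the set $F_n\subset\bY$ of spaces containing points $y,z$ with
  $d(y,z)\ge\frac1n$ and $S_z\subseteq S_y$ is closed.
\end{lemma}
\begin{proof}
  Let $X$ lie in the closure. For each $k\ge 1$ there is a $\frac1k$-isometry
  $f_k:X\to Y_k$ with $Y_k\in F_n$; let $y'_k,z'_k\in Y_k$ be points as in the
  statement. Say that $x\in X$ and $x'\in Y_k$ {\it match} if
  $d(f_k(x),x')\le\frac1k$. Every point of either space has a match, and
  replacing two points by matches changes their distance by at most $\frac3k$.

  Pick $y_k,z_k\in X$ matching $y'_k,z'_k$, and pass to a subsequence along which
  $y_k\to y$ and $z_k\to z$. Then $d(y,z)\ge\frac1n$. Given $x\in X$, there is
  $w'_k\in Y_k$ with $d(z'_k,f_k(x))=d(y'_k,w'_k)$. If $w_k\in X$ matches $w'_k$,
  then
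  \[
    |d(z_k,x)-d(y_k,w_k)|\le\tfrac6k ,
  \]
  so any cluster point $w$ of $(w_k)$ satisfies $d(z,x)=d(y,w)$. Hence
  $S_z\subseteq S_y$ and $X\in F_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th.main}]
  The set of irregular spaces is $\bigcap_n(\bY\setminus F_n)$. It is a
  $G_\delta$ by Lemma~\ref{le.closed} and dense by Lemma~\ref{le.dense}, and
  Proposition~\ref{pr.rigid} applies to each of its members.
\end{proof}

\begin{remark}
  Dropping measures and measurability from the definition of $D$ produces the
  Gromov--Hausdorff topology \cite[Corollary 7.3.28]{bbi}, and both lemmas hold
  there with the same proofs. So a generic compact metric space admits no
  faithful isometric action of a non-trivial compact quantum group.
\end{remark}

\subsection{Coherent algebras and the Baire property}\label{subse.more}

The {\it coherent algebra} $\coh(X)$ of \cite[Definition 3.1]{chi-gen} is the
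least unital $C^*$-subalgebra of $C(X\times X)$ that contains $d$ and is stable
under exchanging the variables and under the convolution
\[
  (f*g)(x,x')=\int_X f(x,w)g(w,x')\,\mathrm{d}\mu(w).
\]
That it is generically all of $C(X\times X)$ is \cite[Theorem 3.4]{chi-gen}. This
too follows from the genericity of irregular spaces.

\begin{proposition}\label{pr.coh}
  If $X\in\bY$ is irregular then $\coh(X)=C(X\times X)$.
\end{proposition}
\begin{proof}
  Fix $y\in X$ and let $\varphi(r)$ be the distance from $r\in\bR$ to $S_y$. The
  function
  \[
    ((\varphi\circ d)*1)(x,x')=\int_X\varphi(d(x,w))\,\mathrm{d}\mu(w)
  \]
  belongs to $\coh(X)$. Since $\mu$ has full support, it vanishes exactly when
  $S_x\subseteq S_y$, i.e.\ when $x=y$. These functions and their flips separate
  the points of $X\times X$, and the Stone--Weierstrass theorem applies.
\end{proof}

We obtained a dense $G_\delta$ without Baire's theorem. To conclude that it is
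also of second category one needs the next statement, which is
\cite[Lemma 1.7]{chi-gen}. We give a direct proof.

\begin{proposition}\label{pr.baire}
  $\bY$ is a Baire space.
\end{proposition}
\begin{proof}
  Let $V_0$ be open and non-empty and let $V_1,V_2,\dots$ be open and dense. We
  must find a point of $\bigcap_{n\ge 0}V_n$. By Lemma~\ref{le.dense} we can
  choose recursively finite spaces $(X_n,d_n,\mu_n)\in V_n$ and numbers $t_n>0$
  such that
  \begin{enumerate}
  \item[(a)] $D(X_n,X_{n+1})<t_n$ and $t_{n+1}\le t_n/2$;
  \item[(b)] $B(X_n,5t_n)\subseteq V_n$;
  \item[(c)] non-zero distances in $X_n$ exceed $2t_n$, and
    $t_n\le 2^{-n}\mu_n(\{x\})$ for all $x\in X_n$.
  \end{enumerate}
  The $t_n$-isometries $X_n\to X_{n+1}$ provided by (a) are injective by (c), and
  we treat them as inclusions. On $\bigcup_nX_n$ the $d_n$ converge to a function
  $d$ with $|d-d_n|\le 2t_n$ on $X_n\times X_n$. By (c) it is a metric; let $Z$
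  be the completion.

  We have $d\le d_{n+1}+t_n$ on $X_{n+1}\times X_{n+1}$. So, measuring in $Z$,
  every point of $X_{n+1}$ is within $2t_n$ of $X_n$, and
  $W_p(\mu_n,\mu_{n+1})\le 2t_n$. Summing these bounds, every point of $Z$ is
  within $4t_n$ of $X_n$, so that $Z$ is compact, and the $\mu_n$ converge to a
  probability measure $\mu$ with $W_p(\mu_n,\mu)\le 4t_n$.

  For $x\in X_m$ and $n\ge m$,
  \[
    \mu_n(\{x\})\,d(x,\supp\mu)\le W_1(\mu_n,\mu)\le W_p(\mu_n,\mu)
    \le 2^{2-n}\mu_n(\{x\}).
  \]
  Dividing by $\mu_n(\{x\})$ and letting $n\to\infty$ gives $x\in\supp\mu$. Thus
  $\mu$ has full support and $Z\in\bY$. The inclusions $X_n\subseteq Z$ show that
  $D(X_n,Z)\le 4t_n$, so $Z$ lies in every $V_n$ by (b).
\end{proof}

\begin{remark}
  These two proofs avoid two difficulties in the corresponding arguments of
  \cite{chi-gen}. The proof of Theorem 3.4 there asks the convolution powers of
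  $d$ to separate the points of $X\times X$; being symmetric, they cannot
  separate $(x,y)$ from $(y,x)$. The proof of Lemma 1.7 there appeals to the
  completeness of $D(X,Y)+D(Y,X)$; but the two-point spaces of diameter $1$ with
  masses $\frac1n$ and $1-\frac1n$ form a Cauchy sequence with no fully supported
  limit. As we have just seen, both statements are nevertheless true.
\end{remark}

\end{document}
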